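\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\def\eps{\varepsilon}

\begin{document}
\title{The exact stability threshold for vertex degree sums and matchings in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be sufficiently large and $2\le s\le n/3$. Zhang, Zhao and Lu proved that a 3-uniform hypergraph on $n$ vertices, none of them isolated, has a matching of size $s$ if any two adjacent vertices have degree sum greater than $2(s-1)(n-1)$. For every $s$ we determine exactly how far this bound can be lowered while the subgraphs of their extremal hypergraph remain the only obstructions. The case $s=n/3$ proves a conjecture of Wang and Zhang. Our result also shows that a conjecture of Zhang and Lu holds for $s\le (x_0-o(1))n$ and fails for $s\ge (x_0+o(1))n$, where $x_0=(3+7\sqrt{33})/134\approx 0.3225$.
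\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of triples of vertices, called edges. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers $V(H)$. We write $\nu(H)$ for the largest size of a matching, and $\deg_H(v)$ or $\deg(v)$ for the number of edges containing $v$. Two vertices are \emph{adjacent}, or \emph{neighbors}, if they lie in a common edge. A set of pairwise non-adjacent vertices is \emph{independent}. Let $\sigma_2(H)$ be the least value of $\deg(u)+\deg(v)$ over adjacent vertices $u,v$.

Minimum degree conditions for matchings have a long history. For large $3$-graphs, the vertex degree forcing a perfect matching was found asymptotically by H\`an, Person and Schacht \cite{HPS}, and exactly by Khan \cite{Khan} and by K\"uhn, Osthus and Treglown \cite{KOT}, who treated matchings of every size. This paper concerns the Ore-type problem in which the minimum degree is replaced by $\sigma_2$.

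There are three standard $3$-graphs of order $n$ with no matching of size $s$. For $\ell\in\{1,2,3\}$, fix a set of $\ell s-1$ vertices, and let $H^\ell_{n,s}$ consist of the triples having at least $\ell$ vertices in this set. Then
\[
\sigma_2(H^1_{n,s})=2\left(\binom{n-1}2-\binom{n-s}2\right)\quad\text{and}\quad \sigma_2(H^2_{n,s})=2(s-1)(n-1).
\]
A $3$-graph of order $n$ is a subgraph of $H^2_{n,s}$ precisely when it has an independent set of size $n-2s+1$. Extending their work on perfect matchings \cite{ZZL1}, Zhang, Zhao and Lu proved the following.

\begin{theorem}\cite{ZZL2}\label{thm:ZZL}
Let $n$ be sufficiently large and $s\le n/3$. Every $3$-graph $H$ of order $n$ with no isolated vertex and $\sigma_2(H)>2(s-1)(n-1)$ has a matching of size $s$.
\end{theorem}

They also showed that, for $s$ linear in $n$, the subgraphs of $H^2_{n,s}$ are still the only obstructions when the bound is lowered by $\eps n^2$ for a small $\eps>0$. Zhang and Lu \cite{ZL1} had conjectured that, for large $n\ge 3s$, the bound can be lowered all the way to $\sigma_2(H^1_{n,s})$. They confirmed this in the following range, which they later extended to $n\ge 4s+7$ \cite{ZL3}.

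\begin{theorem}\cite{ZL2}\label{thm:ZL}
Let $s\ge1$ and let $H$ be a $3$-graph of order $n\ge 13s$ with no isolated vertex. If $\sigma_2(H)>2\left(\binom{n-1}2-\binom{n-s}2\right)$, then $H$ has a matching of size $s$ or is a subgraph of $H^2_{n,s}$.
\end{theorem}

Wang and Zhang \cite{WZ} disproved the conjecture for $s=n/3$ by the following construction. Given disjoint sets $W,R,T$, give their vertices the weights $0,1,2$, respectively, and let $F(W,R,T)$ consist of all triples of weight at least $4$. These are the triples of types $WTT$, $RRT$, $RTT$ and $TTT$. If $W\neq\emptyset$, $r=|R|\ge2$ and $t=|T|\ge2$, then
\begin{equation}\label{eq:F}
\sigma_2(F(W,R,T))=\min\left\{2\binom t2+2t(r-1),\ \binom t2+\binom{t+r-1}2+|W|(t-1)\right\}.
\end{equation}
The first term is the degree sum of two vertices of $R$, and the second is that of a vertex of $W$ and a vertex of $T$. For $1\le j\le s-1$, let $F_{n,s,j}$ be this $3$-graph with $|W|=n-2s-j$, $|R|=2j+1$ and $|T|=2s-1-j$. Its total weight is $4s-1$, so it has no matching of size $s$. Its independent sets have at most $|W|+1\le n-2s$ vertices, so it is not a subgraph of $H^2_{n,s}$. By \eqref{eq:F},
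\[
\sigma_2(F_{n,s,j})=\min\big\{(2s-1-j)(2s-2+3j),\ 2(s-1)(n-1)-j(n-2j-2)\big\}.
\]
Define
\[
f(n,s)=\max\Big\{\sigma_2(H^1_{n,s}),\ \max_{1\le j\le s-1}\sigma_2(F_{n,s,j})\Big\}.
\]
Wang and Zhang conjectured that $f(n,n/3)=\frac{128}{225}n^2+O(n)$ is the correct bound for perfect matchings, and they proved that $(\frac35+o(1))n^2$ suffices. We prove their conjecture and determine the correct bound for every $s$.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following holds whenever $n\ge n_0$ and $2\le s\le n/3$. If $H$ is a $3$-graph of order $n$ with no isolated vertex and $\sigma_2(H)>f(n,s)$, then $H$ has a matching of size $s$ or is a subgraph of $H^2_{n,s}$.
\end{theorem}

The $3$-graphs $H^1_{n,s}$ and $F_{n,s,j}$ show that the bound is best possible for every $s$. Some lower bound on $n$ is needed: the $2$-$(6,3,2)$ design has no two disjoint edges, all its vertices are pairwise adjacent, and it has $\sigma_2=10>f(6,2)=8$. Our proof does not give an explicit $n_0$.

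Theorem~\ref{thm:main} implies Theorem~\ref{thm:ZZL}, because $f(n,s)<\sigma_2(H^2_{n,s})$ and a spanning subgraph of $H^2_{n,s}$ with no isolated vertex has $\sigma_2\le\sigma_2(H^2_{n,s})$. We will see in Section~2 that $f(n,s)=\frac12\Phi(s/n)n^2+O(n)$, where $x_0=(3+7\sqrt{33})/134$ and
\begin{equation}\label{eq:Phi}
\Phi(x)=\begin{cases}4x-2x^2&\text{if }0<x\le x_0,\\[2pt]
\frac1{25}\left(112x^2+56x-3+(3-8x)\sqrt{96x^2-32x+1}\right)&\text{if }x_0\le x\le 1/3.\end{cases}
\end{equation}
Theorems~\ref{thm:ZL} and~\ref{thm:main}, with Lemma~\ref{lem:Phi}(v) below, therefore locate the point at which the conjecture of Zhang and Lu stops being true.

\begin{corollary}
Let $\eps>0$ and let $n$ be sufficiently large. The statement of Theorem~\ref{thm:ZL} remains true for all $s\le(x_0-\eps)n$, and is false for all $s$ with $(x_0+\eps)n\le s\le n/3$.
\end{corollary}

Allowing isolated vertices adds just one obstruction.

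\begin{corollary}
Let $n$ be sufficiently large and $2\le s\le n/3$. If $H$ is a nonempty $3$-graph of order $n$ with $\sigma_2(H)>f(n,s)$, then $H$ has a matching of size $s$ or is a subgraph of $H^2_{n,s}$ or $H^3_{n,s}$.
\end{corollary}

To see this, suppose that $H$ has $n'$ non-isolated vertices. If $n'<3s$, then $H\subseteq H^3_{n,s}$. Otherwise $f(n',s)\le f(n,s)$, and $n'$ is large since $(n')^2>\sigma_2(H)>2(n-2)$. So Theorem~\ref{thm:main} applies after the isolated vertices are deleted.

Our proof uses fractional covers, following Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{Alon}. The route from a fractional cover through stability to an exact result appears in recent work on the Erd\H os matching conjecture \cite{CLZ,FLMW}, and fractional covers were used under a degree sum condition in \cite{LLLZ} to prove a rainbow version of the theorem of \cite{ZZL1}. As in \cite{HPS,KOT,ZZL1,ZZL2}, we bound degrees by examining pairs of edges of a matching, which in our case is fractional. The new step is to use an optimal cover to select two particular pairs of adjacent vertices. Their degree sums turn out to be bounded by the two terms of \eqref{eq:F}, with the same parameters.

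Section~2 states the key structural result, Lemma~\ref{lem:structure}, and collects our tools. The lemma is proved in Section~3, and Theorem~\ref{thm:main} in Section~4.

\medskip
\noindent{\bf Notation.}
A triple has \emph{type} $ABC$ if it can be written as $\{a,b,c\}$ with $a\in A$, $b\in B$, $c\in C$. The \emph{link} of a vertex is the set of pairs forming an edge with it. A \emph{fractional matching} is a function $\varphi\colon E(H)\to[0,\infty)$ with $\sum_{e\ni v}\varphi(e)\le1$ for all $v$, and $\nu^*(H)$ is the largest possible value of $\sum_e\varphi(e)$. For a function $w$ on vertices we write $w(A)=\sum_{v\in A}w(v)$. A \emph{fractional cover} is a function $w\colon V(H)\to[0,\infty)$ with $w(e)\ge1$ for all edges $e$. By linear programming duality, the least total weight of a fractional cover is $\nu^*(H)$.

\section{Outline of the proof and preliminaries}

For $0<x\le1/3$ and $0\le m\le x$, put
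\[
g(x,m)=4x-2m+4m^2,\qquad h(x,m)=2(2x-m)(2x+3m),
\]
\[
\Phi_1(x)=4x-2x^2,\qquad \Phi_2(x)=\max_{0\le m\le x}\min\{g(x,m),h(x,m)\},\qquad \Phi(x)=\max\{\Phi_1(x),\Phi_2(x)\}.
\]
Substituting $s=xn$ and $j=mn$ in the definition of $f$ gives $f(n,s)=\frac12\Phi(s/n)n^2+O(n)$.

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of counterexamples $(H,s)$ whose orders $n$ tend to infinity. We fix this sequence for the rest of the paper and write $V=V(H)$. All asymptotic notation refers to the sequence, error terms are uniform over vertices, and we pass to subsequences freely. Theorem~\ref{thm:ZL} gives $s>n/13$, so we may assume that $s/n\to x\in[1/13,1/3]$. Thus $H$ has no isolated vertex, $H$ is not a subgraph of $H^2_{n,s}$, and
\begin{equation}\label{eq:hyp}
\nu(H)<s,\qquad \sigma_2(H)>f(n,s)=(\Phi(x)+o(1))\,n^2/2.
\end{equation}

\begin{lemma}\label{lem:structure}
Along a subsequence, one of the following holds.
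\begin{itemize}
\item[(A)] $x<1/3$, and there is a partition $V=Z\cup T$ with $|T|=s+o(n)$ such that all but $o(n^3)$ triples of type $ZZT$ are edges of $H$.
\item[(B)] At most $2\nu(H)+o(n)$ vertices have degree greater than $f(n,s)/2$.
\item[(C)] $x\ge0.32$, and there is a constant $m\in(0,x/2)$ with $g(x,m)=h(x,m)=\Phi(x)$. Moreover, $H$ differs in $o(n^3)$ triples from $F(W,R,T)$ for a partition $V=W\cup R\cup T$ with $|R|=(2m+o(1))n$ and $|T|=(2x-m+o(1))n$.
\end{itemize}
\end{lemma}

These alternatives correspond to $H^1_{n,s}$, $H^2_{n,s}$ and $F_{n,s,j}$. In each of them we will find a matching of size $s$. In (A) we delete most of $T$ and apply Theorem~\ref{thm:ZL}. In (B) we use two exchange arguments. In (C) the exact value of $f(n,s)$ supplies enough edges of weight less than $4$ to make up for any shortage of total weight.

We need Kahn's form of the Frankl--R\"odl--Pippenger theorem, and the $3$-uniform case of the absorbing lemma of Wang and Zhang.

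\begin{theorem}\cite{Kahn}\label{thm:Kahn}
For every $\zeta>0$ there is a $\delta>0$ with the following property. If $\varphi$ is a fractional matching of a $3$-graph $G$ and $\sum_{e\supseteq\{u,v\}}\varphi(e)\le\delta$ for all distinct $u,v$, then $\nu(G)\ge(1-\zeta)\sum_e\varphi(e)$.
\end{theorem}

\begin{lemma}\cite{WZ}\label{lem:absorb}
For every $\gamma>0$ there is an $\eta>0$ such that the following holds for large $n$. Let $G$ be a $3$-graph of order $n$ with no isolated vertex and $\sigma_2(G)>(1/2+\gamma)n^2$. Then $G$ has a matching $M_0$ of size at most $\gamma n$ such that $G[V(M_0)\cup X]$ has a perfect matching for every $X\subseteq V(G)\setminus V(M_0)$ with $|X|\le\eta n$ and $3\mid |X|$.
\end{lemma}

The next lemma contains the numerical facts that we use.

\begin{lemma}\label{lem:Phi}
Let $0<x\le1/3$ and $0\le m\le x$.
\begin{itemize}
\item[(i)] $\Phi$ is continuous and strictly increasing, and $\Phi(x)\ge10.24x^2$. In particular, $\Phi(1/3)>\Phi_1(1/3)$.
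\item[(ii)] $2x+4x^2\le3x+x^2<\Phi(x)$.
\item[(iii)] If $\min\{g(x,m),h(x,m)\}\ge\Phi(x)$, then $x\ge0.32$, $0<m<x/2$ and $g(x,m)=h(x,m)=\Phi(x)$.
\item[(iv)] $\min\{2(2x+m)^2,\ 4x-4m+9m^2\}<\Phi_1(x)$.
\item[(v)] $\Phi_2(x)-\Phi_1(x)$ has the sign of $x-x_0$, and \eqref{eq:Phi} holds.
\end{itemize}
\end{lemma}

\begin{proof}
Write $m=\rho x$, so that $g=(4-2\rho)x+4\rho^2x^2$ and $h=(8+8\rho-6\rho^2)x^2$.

(i) Continuity is clear. For fixed $\rho\in[0,1]$, both $g$ and $h$ are strictly increasing in $x$, as is $\Phi_1$. For $\rho=2/5$ we have $g=3.2x+0.64x^2\ge10.24x^2=h$.

(ii) The first inequality is $x\le 1/3$. For the second, use $3x+x^2=\Phi_1(x)-x(1-3x)$, together with (i) when $x=1/3$.

(iii) By convexity in $\rho$, we have $g\le3x+x^2$ for $\rho\in[1/2,1]$. Hence $\rho<1/2$ by (ii). On $[0,1/2]$, the function $g$ is strictly decreasing in $\rho$ and $h$ is strictly increasing. So $\Phi_1(x)\le h\le10.5x^2$, which gives $x\ge0.32$. Also $\rho>0$, because $8x^2<\Phi_1(x)$. Thus $\min\{g,h\}$ is maximized at an interior point of $[0,1/2]$, and this forces $g=h$.

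(iv) If $m\le x/5$, the first term is at most $9.68x^2<\Phi_1(x)$. The second term is convex in $m$, and its values $3.2x+0.36x^2$ at $m=x/5$ and $9x^2$ at $m=x$ are both less than $\Phi_1(x)$.

(v) For $\rho\ge1/2$ and $x<1/3$ we have $g\le 3x+x^2<\Phi_1$. For $\rho\le1/2$, the differences $g-\Phi_1$ and $h-\Phi_1$ have the signs of
\[
x-\frac{\rho}{1+2\rho^2}\qquad\text{and}\qquad x-\frac2{5+4\rho-3\rho^2}.
\]
On $[0,1/2]$ the first fraction increases and the second decreases, and both equal $x_0$ at $\rho=(\sqrt{33}-3)/6$. This proves the first assertion. For $x\ge x_0$, part (iii) shows that the optimal $m$ is the solution of $g=h$ below $x/2$, namely $m=(1+4x-\sqrt{96x^2-32x+1})/10$. Substitution gives \eqref{eq:Phi}.
\end{proof}

\section{Proof of Lemma \ref{lem:structure}}

We first pass to a subgraph whose fractional matching number is controlled by $\nu(H)$.

\begin{claim}\label{cl:reduce}
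There is a subgraph $H'$ of $H$ on a set $V'$ of $n'=n-o(n)$ vertices such that $\deg_{H'}(y)=\deg_H(y)-o(n^2)$ for all $y\in V'$, and
\[
\nu^*(H')\le\nu(H)+o(n),\qquad \nu^*(H')<n'/3.
\]
\end{claim}

\begin{proof}
It suffices to prove this, for each small fixed $\gamma>0$ and all large $n$, with errors $4\gamma n$ and $5\gamma n^2$ in place of $o(n)$ and $o(n^2)$. We can then let $\gamma$ tend to $0$ slowly.

There are a constant $\eta>0$ and an induced subgraph $H_1$ on $n_1\ge(1-3\gamma)n$ vertices with $3\nu(H_1)\le n_1-\eta n$. Indeed, if $x<1/3$ we take $H_1=H$. If $x=1/3$, then $\Phi(x)>1$, and we take $H_1=H-V(M_0)$ with $M_0$ and $\eta$ from Lemma~\ref{lem:absorb}. A matching of $H_1$ missing at most $\eta n$ vertices would give $\nu(H)=\lfloor n/3\rfloor\ge s$.

Let $\zeta$ be small in terms of $\gamma$ and $\eta$, and take $\delta$ from Theorem~\ref{thm:Kahn}. Every fractional matching of $H_1$ with all values at most $\delta/n$ has total value at most $\nu(H_1)/(1-\zeta)$. By duality there are nonnegative functions $w_0$ on $V(H_1)$ and $\lambda$ on $E(H_1)$ such that
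\[
w_0(e)+\lambda(e)\ge1\quad\text{for all }e\in E(H_1),\qquad w_0(V(H_1))+\frac\delta n\sum_e\lambda(e)\le\frac{\nu(H_1)}{1-\zeta}.
\]
Only $O(n^2)$ edges have $\lambda(e)>\zeta$. Delete them, and delete the $O(1)$ vertices lying in more than $\zeta n^2$ of them. The resulting $3$-graph $H'$ has the fractional cover $w_0/(1-\zeta)$, so $\nu^*(H')\le\nu(H_1)/(1-\zeta)^2$. All the required bounds follow.
\end{proof}

In this section \emph{adjacent} and \emph{independent} still refer to $H$. For $y\in V'$ put $d(y)=2\deg_{H'}(y)/(n')^2$. By \eqref{eq:hyp},
\begin{equation}\label{eq:sum}
d(y)+d(y')\ge\Phi(x)-o(1)\quad\text{for all adjacent }y,y'\in V'.
\end{equation}

Let $\varphi$ be a maximum fractional matching of $H'$, with support $\mathcal M$, and let $w$ be a minimum fractional cover of $H'$. We call $w(y)$ the \emph{weight} of $y$. Put
\[
Z=\{y\in V':w(y)=0\},\qquad z(y)=1-\sum_{e\ni y}\varphi(e).
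\]
By complementary slackness, $w(e)=1$ for all $e\in\mathcal M$, and $z$ vanishes outside $Z$. The \emph{mass} of a set of edges is the sum of $\varphi(e)/n'$ over the set. We may assume that the mass of $\mathcal M$ tends to a limit $\xi$, and $\xi\le x$ by Claim~\ref{cl:reduce}. The sum of all $z(y)$ is $n'-3\nu^*(H')=(1-3\xi+o(1))n$. This sum is positive, so $Z\neq\emptyset$.

Some vertex of $Z$ has a neighbor in $V'$. Otherwise every vertex of $Z$ has degree $o(n^2)$ in $H$, and every vertex of $H$ has degree at most $\binom{n-|Z|}2+o(n^2)\le(9x^2+o(1))n^2/2$. As $H$ has no isolated vertex, this gives $\Phi(x)\le9x^2<\Phi_1(x)$, a contradiction.

For $A,B\subseteq V'$, let $L_y(A,B)$ be the number of pairs $(y',y'')\in A\times B$ with $\{y,y',y''\}\in E(H')$. The sets $A$ and $B$ may intersect, and we omit braces around single vertices. Since $z(y')+\sum_{e\ni y'}\varphi(e)=1$ for every $y'$, we have
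\begin{equation}\label{eq:id}
(n')^2d(y)=\sum_{e,e'\in\mathcal M}\varphi(e)\varphi(e')L_y(e,e')+2\sum_{e\in\mathcal M,\,y'\in Z}\varphi(e)z(y')L_y(e,y')+\sum_{y',y''\in Z}z(y')z(y'')L_y(y',y'').
\end{equation}
The last sum vanishes if $w(y)<1$ or if $Z$ is independent. One of these will hold whenever we use \eqref{eq:id}.

Given $e,e'\in\mathcal M$, we list their vertices in order of weight and denote the weights by $\alpha_1\ge\alpha_2\ge\alpha_3$ and $\beta_1\ge\beta_2\ge\beta_3$, respectively. Then $L_y(e,e')$ counts certain index pairs $(i,j)$. If $(i,j)$ is counted, then $\alpha_i+\beta_j+w(y)\ge1$, and both corresponding vertices are neighbors of $y$.

Among all adjacent $p,q\in V'$ with $w(p)\le w(q)$, choose a pair that minimizes $a:=w(q)$ and, subject to this, minimizes $b:=w(p)$. This choice has the following consequences within $V'$.
\begin{itemize}
\item[(P1)] The vertices of weight less than $a$ form an independent set. In particular, the middle weight of every edge of $\mathcal M$ is at least $a$.
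\item[(P2)] No vertex of weight less than $b$ is adjacent to a vertex of weight at most $a$.
\item[(P3)] Every neighbor of $p$ has weight at least $a$.
\end{itemize}
Here (P3) follows from (P1) if $b<a$, and from (P2) if $b=a$.

\begin{claim}\label{cl:pq}
Suppose that $a\le1/3$ and $b<1/3$. If all vertices of $e,e'\in\mathcal M$ have weight at least $b$, then $L_p(e,e')+L_q(e,e')\le10$.
\end{claim}

\begin{proof}
We start with an observation. If $\theta<1/3$ and all $\alpha_i,\beta_j$ are at least $\theta$, then at most five pairs $(i,j)$ satisfy $\alpha_i+\beta_j+\theta\ge1$, and if five do, they include $(1,3)$ and $(3,1)$. Indeed, the substitution $t\mapsto(t-\theta)/(1-3\theta)$ reduces this to $\theta=0$. The pairs $(2,3),(3,2),(3,3)$ then fail, since $\frac12+\frac13<1$. The pair $(2,2)$ succeeds only if both weight triples are $(\frac12,\frac12,0)$, and then exactly four pairs succeed.

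Taking $\theta=b$ gives $L_p\le5$. If $L_p=5$, then all vertices of $e$ and $e'$ are neighbors of $p$, so their weights are at least $a$ by (P3). We have $a<1/3$, since otherwise all these weights equal $1/3$ and $L_p=0$. The observation with $\theta=a$ now gives $L_q\le5$.

It remains to consider $L_p\le4$ and $L_q\ge7$. The nine index pairs split into the graphs of three permutations, so $L_q$ counts all pairs $(i,\tau(i))$ for some permutation $\tau$. Adding the three inequalities gives $2+3a\ge3$. Hence $a=1/3$ and $\alpha_i+\beta_{\tau(i)}=2/3$ for all $i$. It follows that $\alpha_2+\beta_2=2/3$, and so $\alpha_2=\beta_2=1/3$ by (P1). Both weight triples therefore equal $(\frac13+t,\frac13,\frac13-t)$ for some $t\ge0$. If $t>0$, then $L_q\le6$. So $t=0$, which gives $L_p=0$ and $L_p+L_q\le9$.
\end{proof}

We may assume that one of the following cases holds along the whole sequence.

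\medskip
\noindent{\bf Case 1.} $a>1/3$.

The set $I=\{y\in V':w(y)\le1/3\}$ is independent, so every edge of $\mathcal M$ has exactly one vertex in $I$. As $z$ vanishes outside $I$, we get $|V'\setminus I|=2\nu^*(H')\le2\nu(H)+o(n)$. Every $y\in I$ thus has $d(y)\le4x^2+o(1)$. Since $4x^2<\Phi_1(x)/2$, its degree in $H$ is less than $f(n,s)/2$. Hence (B) holds.

\medskip
\noindent{\bf Case 2.} $a\le1/3$ and $b=0$.

An edge $e\in\mathcal M$ has at most one vertex of weight at least $2/3$, so $L_p(e,y)\le1$ and $L_q(e,y)\le1$ for $y\in Z$. If $a>0$, then $L_p(e,y)=0$ by (P3). In that case \eqref{eq:sum}, \eqref{eq:id} and Claim~\ref{cl:pq} give
\[
\Phi(x)\le10\xi^2+2\xi(1-3\xi)\le 2x+4x^2,
\]
contrary to Lemma~\ref{lem:Phi}(ii). Hence $a=0$, and the same argument gives
\[
\Phi(x)\le10\xi^2+4\xi(1-3\xi)=\Phi_1(\xi).
\]
It follows that $\xi=x$ and $\Phi(x)=\Phi_1(x)$, so $x<1/3$ by Lemma~\ref{lem:Phi}(i). Moreover, our estimates are asymptotically tight. Now $L_p(e,y)=0$ for all $y\in Z$ unless $e$ has weights $(1,0,0)$. Since $1-3x>0$, the edges of $\mathcal M$ with other weights have mass $o(1)$. Thus $T=V\setminus Z$ has $(x+o(1))n$ vertices.

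No edge of $H'$ lies inside $Z$, so $d(y)\le1-(1-x)^2+o(1)=\Phi(x)/2+o(1)$ for $y\in Z$. By \eqref{eq:sum}, if $y\in Z$ has a neighbor in $Z$, then its link contains all but $o(n^2)$ of the pairs meeting $T$. This applies to $p$. Consequently all but $o(n)$ vertices of $Z$ are neighbors of $p$, and it applies to them too. Hence (A) holds.

\medskip
\noindent{\bf Case 3.} $0<b\le a\le1/3$.

The set $I=\{y\in V':w(y)<b\}$ is independent and contains $Z$. By (P2), neither $p$ nor $q$ has a neighbor in $I$. Let $\mathcal M_1$ consist of the edges of $\mathcal M$ that meet $I$, necessarily in one vertex, and let $\mathcal M_2=\mathcal M\setminus\mathcal M_1$. We may assume that their masses tend to $\xi-m$ and $m$, respectively. Then $|V'\setminus I|=(2\xi+m+o(1))n$, and \eqref{eq:sum} applied to $p,q$ gives
\begin{equation}\label{eq:crude}
\Phi(x)\le2(2\xi+m)^2.
\end{equation}
In particular, $\xi>0$.

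We now select the second pair. Among the vertices of $V'$ with a neighbor in $Z$, choose $u$ of least weight $c:=w(u)$. Let $v\in Z$ be a neighbor of $u$.

\medskip
\noindent{\bf Subcase 3.1.} $b=1/3$.

All vertices in edges of $\mathcal M_2$ have weight $1/3$, so by (P2) they have no neighbor in $I$. A vertex $y\in V'$ with a neighbor in $I$ therefore satisfies $\sum_{y\in e\in\mathcal M_1}\varphi(e)=1$ and lies outside $I$. There are at most $(2(\xi-m)+o(1))n$ such vertices. Applying \eqref{eq:sum} to $v,u$, we obtain
\[
\Phi(x)\le4(\xi-m)^2+(2\xi+m)^2+4(\xi-m)(1-2\xi-m)=4\xi-4m+9m^2.
\]
With \eqref{eq:crude} and Lemma~\ref{lem:Phi}(iv), this gives $\Phi(x)<\Phi_1(\xi)\le\Phi(x)$, a contradiction.

\medskip
\noindent{\bf Subcase 3.2.} $b<1/3$.

\begin{claim}\label{cl:table}
The following upper bounds hold when the two arguments are members of the indicated sets.
\[
\begin{array}{c|ccccc}
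&\mathcal M_1,\mathcal M_1&\mathcal M_1,\mathcal M_2&\mathcal M_2,\mathcal M_2&\mathcal M_1,Z&\mathcal M_2,Z\\ \hline
L_p+L_q&8&12&10&0&0\\
L_u+L_v&12&9&10&2&1
\end{array}
\]
\end{claim}

\begin{proof}
The first row follows from Claim~\ref{cl:pq} and the fact that $p$ and $q$ have no neighbor in $I$.

For the second row, recall that $I$ is independent and contains $v$. Thus $L_v\le4$ and $L_u\le8$ for two edges of $\mathcal M_1$. For $y\in Z$ we have $L_v(e,y)=0$, and $L_u(e,y)\le2$ if $e\in\mathcal M_1$. If $\{u,y,y'\}\in E(H')$ with $y\in Z$, then $w(y')\ge\max\{c,1-c\}\ge1/2$ by the choice of $u$. An edge of $\mathcal M_2$ contains at most one such $y'$, because its three weights are positive. This proves the first, fourth and fifth entries.

Now let $e\in\mathcal M$ and $e'\in\mathcal M_2$. Since $\beta_3>0$, we have
\[
\alpha_2+\beta_2<1\qquad\text{and}\qquad(\alpha_1+\beta_2)+(\alpha_2+\beta_1)<2.
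\]
So the pairs $(i,j)$ counted by $L_v$ either all have $i=1$ or all have $j=1$. In particular, $L_v\le3$. Recall also that every neighbor of $v$ in $V'$ has weight at least $c$.

Suppose that $e\in\mathcal M_2$. If $L_v\le1$, we are done. Otherwise we may assume by symmetry that $L_v$ counts a pair $(1,j)$ with $j\ge2$. Then $c\le\beta_2$ and $\alpha_2<1-\alpha_1\le\beta_1$, so $\alpha_2+\beta_3+c<1$. Hence $L_u$ counts neither $(2,3)$ nor $(3,3)$, and $L_u+L_v\le7+3$.

Suppose finally that $e\in\mathcal M_1$, so that $\alpha_3<b\le\beta_3$. If $L_v=0$, we are done. If $L_v\in\{1,2\}$, then $c\le\beta_1$, so $\alpha_3+\beta_2+c<1$ and $L_u\le7$. If $L_v=3$, then $L_v$ counts all pairs $(1,j)$, as it counts no pair with $i=3$. Then $c\le\beta_2$, so $\alpha_3+\beta_1+c<1$ and $L_u\le6$. In every case $L_u+L_v\le9$.
\end{proof}

By \eqref{eq:sum}, \eqref{eq:id} and Claim~\ref{cl:table},
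\begin{align*}
\Phi(x)&\le8(\xi-m)^2+24m(\xi-m)+10m^2=h(\xi,m),\\
\Phi(x)&\le12(\xi-m)^2+18m(\xi-m)+10m^2+2(1-3\xi)(2\xi-m)=g(\xi,m).
\end{align*}
Thus $\Phi(x)\le\Phi(\xi)$, and so $\xi=x$. By Lemma~\ref{lem:Phi}(iii), we have $x\ge0.32$, $0<m<x/2$ and $g(x,m)=h(x,m)=\Phi(x)$. In particular, the masses of $\mathcal M_1$ and $\mathcal M_2$ are bounded away from $0$, and the bounds in the first three columns of Claim~\ref{cl:table} are attained by all pairs of edges outside a set of product mass $o(1)$.

If $L_u+L_v=12$ for two edges of $\mathcal M_1$, then $L_v=4$ forces both edges to have weights $(\frac12,\frac12,0)$ and gives $c\le1/2$, while $L_u=8$ gives $c\ge1/2$. Hence $c=1/2$, and all edges of $\mathcal M_1$ apart from mass $o(1)$ have these weights. For all $e'\in\mathcal M_2$ apart from mass $o(1)$, we can therefore find $e\in\mathcal M_1$ with weights $(\frac12,\frac12,0)$ for which both bounds in the second column are attained. Then $L_p=6$ gives $\frac12+\beta_3+b\ge1$, and so $\beta_3\ge1/4$ because $b\le\beta_3$. Also $\beta_1\ge1/2$, since otherwise $L_v=0$ and $L_u\le6$. Thus $e'$ has weights $(\frac12,\frac14,\frac14)$.

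Let $R$ and $T$ be the sets of vertices of weight $1/4$ and $1/2$, and let $W=V\setminus(R\cup T)$. Then $|R|=(2m+o(1))n$, $|T|=(2x-m+o(1))n$ and $|W\setminus Z|=o(n)$. Every edge of $H'$ inside $Z\cup R\cup T$ belongs to $F=F(W,R,T)$. So each vertex of $Z\cup R\cup T$ lies in only $o(n^2)$ edges of $H$ outside $F$.

In $F$, a vertex of $Z$ and a vertex of $T$ have degree sum $(g(x,m)+o(1))n^2/2=f(n,s)+o(n^2)$. Hence, if two such vertices are adjacent in $H$, each of them lies in only $o(n^2)$ edges of $F$ outside $H$. This applies to $v\in Z$ and $u\in T$. Consequently all but $o(n)$ vertices of $T$ are adjacent to $v$, and it applies to them too. Every edge of $F$ meets $T$, so $H$ and $F$ differ in $o(n^3)$ triples. Hence (C) holds, and Lemma~\ref{lem:structure} is proved. \qed

\section{Proof of Theorem \ref{thm:main}}

We show that each alternative of Lemma~\ref{lem:structure} contradicts our assumptions on $H$.

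\medskip
\noindent{\bf Case 1.} Alternative (A) holds.

Choose $T_0\subseteq T$ with $s-o(n)\le|T_0|\le s-1$ such that the link of each vertex of $T_0$ contains all but $o(n^2)$ pairs of $Z$. Put $H_1=H-T_0$, $n_1=n-|T_0|$, $s_1=s-|T_0|=o(n)$ and
\[
D=\binom{n_1-1}2-\binom{n_1-s_1}2\ge(s_1-1)(n-s).
\]
Deleting $T_0$ lowers each degree by at most $\binom{n-1}2-\binom{n_1-1}2$. Since $\sigma_2(H)>\sigma_2(H^1_{n,s})$, any two vertices of $H_1$ that are adjacent in $H$ have degree sum greater than $2D$ in $H_1$. All but $o(n^2)$ pairs of $Z$ are adjacent in $H$, so all but $o(n)$ vertices of $Z$ have degree greater than $D$ in $H_1$.

Delete the isolated vertices of $H_1$. We obtain a $3$-graph $H_2$ of order $n_2$, where $13s_1\le n/2\le n_2\le n_1$, with
\[
\sigma_2(H_2)>2D\ge2\left(\binom{n_2-1}2-\binom{n_2-s_1}2\right).
\]
It is not a subgraph of $H^2_{n_2,s_1}$, in which all but $2s_1-1$ vertices have degree $(s_1-1)(2s_1-1)\le D$. By Theorem~\ref{thm:ZL}, $H_2$ has a matching of size $s_1$. We extend it greedily by one edge of type $ZZT_0$ for each vertex of $T_0$. This is possible because at least $(1-3x-o(1))n$ vertices of $Z$ are unused at every step, and $x<1/3$. We obtain a matching of size $s$, a contradiction.

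\medskip
\noindent{\bf Case 2.} Alternative (B) holds.

As in \cite{ZZL1,ZZL2}, we split the vertices by degree. Let $U$ be the set of vertices of degree greater than $f(n,s)/2$, and let $W=V\setminus U$. Then $W$ is independent. As $H$ is not a subgraph of $H^2_{n,s}$, we have $|U|\ge2s$. Therefore
\[
|U|=2s+o(n)\qquad\text{and}\qquad\nu(H)=s-o(n).
\]
By Lemma~\ref{lem:Phi}(i),
\begin{equation}\label{eq:flow}
f(n,s)\ge\max\{2sn-s^2,\ 5.12s^2\}-O(n).
\end{equation}
In particular $f(n,s)/2>\binom{|U|}2$, so every vertex of $U$ has a neighbor in $W$. Every vertex of $W$ has a neighbor in $U$, since it is not isolated.

Call a triple of type $UUW$ \emph{missing} if it is not an edge, and let $\mu(y)$ be the number of missing triples containing $y$. For $u\in U$ and $v\in W$ we have
\[
\deg(v)=2s^2-\mu(v)+o(n^2),\qquad\deg(u)=\deg_{H[U]}(u)+2s(n-2s)-\mu(u)+o(n^2),
\]
and $\deg_{H[U]}(u)\le2s^2+o(n^2)$. Put $\ell=n-3s$ and $K=\min\{s^2,\ 0.88s^2+2s\ell\}$. If $u$ and $v$ are adjacent, then \eqref{eq:flow} gives
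\begin{equation}\label{eq:mu}
\mu(u)+\mu(v)\le K+o(n^2)\qquad\text{and}\qquad\deg_{H[U]}(u)\ge s^2-o(n^2).
\end{equation}
In particular, $\mu(y)\le K+o(n^2)$ for every vertex $y$.

Let $k=\max\{0,s-|W|\}$, and note that $k\le|U|-2s=o(n)$. By \eqref{eq:mu} we can greedily choose $k$ disjoint edges inside $U$. Let $U'$ be the rest of $U$. Then $|U'|\ge2(s-k)$ and $|W|\ge s-k$. Call a matching \emph{optimal} if its edges have type $U'U'W$ and it is as large as possible subject to this.

An optimal matching has fewer than $s-k$ edges, because $\nu(H)<s$. It also has $s-o(n)$ edges. Indeed, a maximum matching of $H$ has $s-o(n)$ edges, each with at least two vertices in $U$, so all but $o(n)$ of them have type $U'U'W$. Hence an optimal matching leaves uncovered at least two vertices of $U'$ and a nonempty set $W_0\subseteq W$ of size $\ell+o(n)$.

For two distinct edges of an optimal matching we write $e=\{p_0,p_1,v_e\}$ and $e'=\{q_0,q_1,v_{e'}\}$, where $v_e,v_{e'}\in W$. The subscripts of $p$, $q$ and $u$ are taken modulo $2$.

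\begin{claim}\label{cl:nonadj}
For every optimal matching $M$, no uncovered vertex of $U'$ has a neighbor in $W_0$.
\end{claim}

\begin{proof}
Suppose that $u_0,u_1\in U'$ are distinct and uncovered, and that $u_0$ is adjacent to $v\in W_0$. For distinct $e,e'\in M$ and $i,j\in\{0,1\}$, the triples
\[
\{v,p_{i+1},q_{j+1}\},\qquad\{u_{i+j},p_i,v_{e'}\},\qquad\{u_{i+j+1},q_j,v_e\}
\]
are disjoint. One of them is missing, since otherwise they could replace $e$ and $e'$. The twelve triples arising from the four choices of $(i,j)$ are distinct. In this way we find at least $4\binom{|M|}2=2s^2-o(n^2)$ missing triples.

Next, for $e\in M$ and $i\in\{0,1\}$, there are no distinct $v',v''\in W_0$ such that both $\{u_0,p_i,v'\}$ and $\{u_1,p_{i+1},v''\}$ are edges. So at least $|W_0|-1$ triples of these two forms are missing. This yields $2s\ell-o(n^2)$ further missing triples. Altogether,
\[
\mu(u_0)+\mu(v)+\mu(u_1)\ge2s^2+2s\ell-o(n^2).
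\]
By \eqref{eq:mu} the left side is at most $2K+o(n^2)$. Since $2K\le1.88s^2+2s\ell$, this is a contradiction.
\end{proof}

Fix an optimal matching $M$, distinct uncovered vertices $u_0,u_1\in U'$, and $v\in W_0$. Let $X$ be the set of vertices of $U$ not adjacent to $v$. As $\deg(v)\ge s^2-o(n^2)$, the vertex $v$ has at least $\sqrt2s-o(n)$ neighbors, so $|X|\le0.6s$. For an ordered pair $(e,e')$ of distinct edges of $M$, put
\[
I=\{i:\{u_0,p_i,v_{e'}\}\in E(H)\},\qquad J=\{j:\{u_1,q_j,v_e\}\in E(H)\}.
\]
If $i\in I$ and $j\in J$, then replacing $e,e'$ by the two corresponding edges gives an optimal matching that leaves $p_{i+1}$, $q_{j+1}$ and $v$ uncovered. By Claim~\ref{cl:nonadj}, both $p_{i+1}$ and $q_{j+1}$ lie in $X$. So either one of $I,J$ is empty, or $|I|\le|e\cap X|$ and $|J|\le|e'\cap X|$. Since $(2-|e\cap X|)(2-|e'\cap X|)\ge0$, in both cases
\[
|I|+|J|\le2+\tfrac12|e\cap X|\,|e'\cap X|.
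\]
Summing $4-|I|-|J|$ over all $(e,e')$, we find at least $2s^2-\frac12|X|^2-o(n^2)\ge1.82s^2-o(n^2)$ missing triples that contain $u_0$ or $u_1$ and avoid $W_0$. By Claim~\ref{cl:nonadj}, each of $u_0,u_1$ also lies in $2s\ell-o(n^2)$ missing triples meeting $W_0$. Thus
\[
\mu(u_0)+\mu(u_1)\ge1.82s^2+4s\ell-o(n^2).
\]
The left side is at most $2K+o(n^2)$, and $2K\le1.76s^2+4s\ell$. This is a contradiction.

\medskip
\noindent{\bf Case 3.} Alternative (C) holds.

Let $\pi$ be the weight function equal to $0,1,2$ on $W,R,T$, respectively. Each of these classes has more than $mn$ vertices. For all but $o(n)$ vertices, the links in $H$ and in $F(W,R,T)$ differ in $o(n^2)$ pairs. Call these vertices \emph{good}. A good vertex of $R$ has degree $f(n,s)/2+o(n^2)$, because $h(x,m)=\Phi(x)$, and the degree of a good vertex of $W$ is smaller by $|R||T|+o(n^2)$. Hence no good vertex of $W$ is adjacent to a good vertex of $W\cup R$. In other words, every adjacent pair of good vertices has weight $2$, $3$ or $4$.

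We first reassign the vertices that are not good. Put $\theta=m/100$. Since $\Phi(x)\ge\Phi_1(0.32)>1.07$, every vertex has degree at least $f(n,s)-\binom n2\ge0.03n^2$. So for each vertex $y$ there is a least $k(y)\in\{2,3,4\}$ such that the link of $y$ contains at least $\theta^2n^2$ pairs of good vertices of total weight $k(y)$. Redefine $\pi(y)=4-k(y)$, and redefine $W,R,T$ accordingly. Good vertices keep their weights, so the classes change by $o(n)$ vertices. Call an edge \emph{light} if its weight is at most $3$. The edges that are not light belong to $F=F(W,R,T)$, and every vertex $y$ has the following properties.
\begin{itemize}
\item[(Q1)] $y$ lies in at least $\theta^2n^2$ edges of weight exactly $4$.
\item[(Q2)] $y$ lies in at most $2\theta^2n^2+o(n^2)\le3\theta^2n^2$ light edges.
\end{itemize}
Let $\Delta=\max\{0,\,4s-\pi(V)\}$, and note that $\Delta=o(n)$.

\begin{claim}\label{cl:light}
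$H$ has a matching consisting of $\Delta$ light edges.
\end{claim}

\begin{proof}
Suppose not. Then $\Delta\ge1$, and some set of at most $3(\Delta-1)$ vertices meets all light edges. By (Q2) there are at most $9\theta^2(\Delta-1)n^2$ light edges. Hence at most $27\theta n<mn/2$ vertices lie in more than $\theta(\Delta-1)n$ light edges. (If $\Delta=1$, no vertex does.) As $H$ contains all but $o(n^3)$ edges of $F$, it has an edge of type $RRT$ and an edge of type $WTT$ avoiding these vertices. Comparing their degree sums with the two terms of \eqref{eq:F}, we get
\[
\sigma_2(H)\le\sigma_2(F)+2\theta(\Delta-1)n.
\]
Moving a vertex from $W$ to $R$ increases the two terms of \eqref{eq:F} by $2t$ and $r$, respectively, and both amounts exceed $2\theta n$. After $\Delta-1$ such moves the total weight is $4s-1$, and $F$ has become $F_{n,s,j}$ with $j=2s-1-|T|=(m+o(1))n$. Since $1\le j\le s-1$, we conclude that $\sigma_2(H)\le\sigma_2(F_{n,s,j})\le f(n,s)$, contrary to \eqref{eq:hyp}.
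\end{proof}

Using (Q1), greedily add edges of weight $4$ to the matching from Claim~\ref{cl:light} until all vertices that are not good are covered. The resulting matching $M$ has $o(n)$ edges and total weight at most $4|M|-\Delta$. Let $s'=s-|M|$, and let $W',R',T'$ be the uncovered parts of the three classes. Then
\[
|W'|+|R'|+|T'|\ge3s'\qquad\text{and}\qquad|R'|+2|T'|\ge4s'.
\]
Put $k=\lfloor|R'|/2\rfloor$. The second inequality gives $|T'|\ge k+2(s'-k)$. We can therefore choose $s'$ disjoint ordered triples of uncovered vertices, of which $k$ are of the \emph{first kind}, $R'\times R'\times T'$, and $s'-k$ are of the \emph{second kind}, $(W'\cup R'\cup T')\times T'\times T'$. Triples of either kind are edges of $F$ consisting of good vertices. Both $k=(m+o(1))n$ and $s'-k=(x-m+o(1))n$ are linear in $n$.

We finish with a standard switching argument (compare \cite{KOT}). Among all such families of triples, take one containing the most edges of $H$. Suppose that a member $(y_1,y_2,y_3)$ is not an edge of $H$. For any two other members $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ of the same kind, the triples
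\[
(y_1,a_2,b_3),\qquad(b_1,y_2,a_3),\qquad(a_1,b_2,y_3)
\]
are again of that kind and cover the same nine vertices. There are $\Omega(n^2)$ choices for the two members. Since $y_1,y_2,y_3$ are good, all but $o(n^2)$ choices make all three new triples edges of $H$. This contradicts the choice of the family. So all $s'$ triples are edges of $H$, and together with $M$ they form a matching of size $s$. This contradiction proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, {\em J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture, arXiv:2608.19118.

\bibitem{FLMW} P. Frankl, H. Lu, J. Ma and Y. Wu, Towards the Erd\H{o}s matching conjecture for 4-uniform hypergraphs: stability and applications, arXiv:2602.19230.

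\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, {\em SIAM J. Discrete Math.} 23 (2009), 732--748.

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, {\em Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{Khan} I. Khan, Perfect matchings in 3-uniform hypergraphs with large vertex degree, {\em SIAM J. Discrete Math.} 27 (2013), 1021--1039.

\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Matchings in 3-uniform hypergraphs, {\em J. Combin. Theory Ser. B} 103 (2013), 291--305.

\bibitem{LLLZ} H. Liu, H. Lu, M. Lu and Y. Zhang, The tight bound of vertex degree sums for rainbow matchings in 3-uniform hypergraphs, arXiv:2612.37953.

\bibitem{WZ} Y. Wang and Y. Zhang, Vertex degree sums for perfect matchings in 3-uniform hypergraphs, {\em Discrete Math.}; arXiv:2401.03713.

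\bibitem{ZL1} Y. Zhang and M. Lu, $d$-matching in 3-uniform hypergraphs, {\em Discrete Math.} 341 (2018), 748--758.

\bibitem{ZL2} Y. Zhang and M. Lu, Matching in 3-uniform hypergraphs, {\em Discrete Math.} 342 (2019).

\bibitem{ZL3} Y. Zhang and M. Lu, Vertex degree sums for matchings in 3-uniform hypergraphs, {\em Discrete Math.} 347 (2024).

\bibitem{ZZL1} Y. Zhang, Y. Zhao and M. Lu, Vertex degree sums for perfect matchings in 3-uniform hypergraphs, {\em Electron. J. Combin.} 25 (2018), P3.45.

\bibitem{ZZL2} Y. Zhang, Y. Zhao and M. Lu, Vertex degree sums for matchings in 3-uniform hypergraphs, {\em Electron. J. Combin.} 26 (2019), P4.5.

\end{thebibliography}
\end{document}
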